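\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{HC}{Heilbronn's Criterion}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\cN{\mathcal N}
\def\cI{\mathcal I}
\def\cA{\mathcal A}
\def\e{\mathbf e}
\def\eps{\varepsilon}

\title{Norm-Euclidean cyclic fields of odd prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a norm-Euclidean cyclic field of odd prime degree $\ell$ has conductor $f<10^{20}\ell^2$, and that $f=\ell^{1+o(1)}$ as $\ell\to\infty$. The best bound previously derived from the Generalised Riemann Hypothesis is $f\ll\ell^2\log^6\ell$. For $\ell<100$ we bring the conductor within the range of existing computations, using no information on the zeros of Dirichlet $L$-functions. This extends the determination of norm-Euclidean cyclic cubic fields to thirteen further degrees, including $5$ and $7$.
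\end{abstract}

\maketitle

\section{Introduction}

A number field $K$, with ring of integers $\O_K$ and norm $N$, is called norm-Euclidean when each $\xi\in K$ satisfies $|N(\xi-\gamma)|<1$ for some $\gamma\in\O_K$. The quadratic fields with this property were listed in the early 1950s \cite{CD,BSD}. At about the same time Heilbronn \cite{H50,H51} showed that each prime $\ell$ is the degree of only finitely many norm-Euclidean cyclic fields, but he gave no bound for their conductors~$f$.

Explicit bounds were first found by McGown \cite{McG}. Lezowski and McGown \cite{LM} sharpened them and, for $\ell<100$, searched through all conductors up to at least $10^{13}$. Under the Generalised Riemann Hypothesis (GRH) they proved that their search missed nothing, and that $f\ll\ell^2\log^6\ell$ in general \cite[Prop.~5.2]{LM}. Bagger, Booker, Kerr, McGown, Starichkova and Trudgian \cite{BBKMST} settled the cubic case without GRH, by means of new Burgess-type estimates and a computation reaching $10^{22}$. For $\ell>3$ the best bounds obtained without GRH are those of Bagger \cite{Bag}. They are $4.2\times10^{40}$ for $\ell=5$, rise to $2.0\times10^{68}$ for $\ell=97$, and have the shape $f\ll(\ell\log\ell)^{16}$ in general.

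Our first result contains the main theorem of \cite{BBKMST}.

\begin{theorem}\label{T:list}
Let $K$ be a cyclic field of odd prime degree $\ell<100$ and conductor $f$.
\begin{enumerate}
\item If $\ell\in\{3,5,7\}$, then $K$ is norm-Euclidean exactly when
\begin{align*}
\ell=3,&\quad f\in\{7,9,13,19,31,37,43,61,67,103,109,127,157\},\\
\ell=5,&\quad f\in\{11,31,41\},\quad\text{or}\\
\ell=7,&\quad f\in\{29,43\}.
\end{align*}
\item If $\ell\in\{19,31,37,43,47,59,67,71,73,79,97\}$, then $K$ is not norm-Euclidean.
\item In the other ten degrees, $K$ is not norm-Euclidean unless $(\ell,f)$ is one of the fifteen pairs in Table~\ref{tab:left}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|l||c|l}
$\ell$&$f$&$\ell$&$f$\\\hline
11&23, 67, 331&41&83\\
13&53, 131&53&107\\
17&137&61&367\\
23&47, 139&83&167, 499\\
29&59&89&179
\end{tabular}
\medskip
\caption{The undecided fields, as found in \cite{LM}.}\label{tab:left}
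\end{table}

This is the statement proved under GRH in \cite{LM}. A proof of GRH has very recently been announced; see Liu \cite{Liu}, who follows Alp\"oge and Sernau. Granting it, Theorem~\ref{T:list} also follows from \cite{LM}. Our proof is independent of that work, and it does not use the computation in \cite{BBKMST}. The next two theorems treat all prime degrees, and for large $\ell$ they go beyond what has been deduced from GRH.

\begin{theorem}\label{T:all}
Let $K$ be a norm-Euclidean cyclic field of odd prime degree $\ell$ and conductor $f$. Then $f<10^{20}\ell^2$, and
\[
f\ll_\eps\ell^{1+\eps}\qquad\text{for every }\eps>0.
\]
\end{theorem}

Since $f\ge2\ell+1$, we have $\log f/\log\ell\to1$ along any infinite sequence of such fields. Thus the exponent cannot be lowered unless there are only finitely many of them in all prime degrees together. For almost all degrees one can say more.

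\begin{theorem}\label{T:most}
At most $O(X^{4/5})$ norm-Euclidean cyclic fields of odd prime degree $\ell\le X$ have conductor
\[
f\ge\ell\exp\bigl(6\sqrt{\log\ell\,\log\log\ell}\,\bigr).
\]
\end{theorem}

These results stop short of a determination in every prime degree. We do not decide the fields in Table~\ref{tab:left}. Nor can we prove that infinitely many prime degrees admit no norm-Euclidean cyclic field, a possibility raised in \cite{LM}. Our method would need information on subgroups of $\F_f^\times$ whose order is as small as a power of $\log f$.

The next section fixes notation and describes the argument.

\section{Overview}

From now on $K$ is a norm-Euclidean cyclic field of odd prime degree~$\ell$. Its class number is one, so its conductor is $\ell^2$ or a prime $f\equiv1\pmod\ell$. The first case occurs only for $\ell=3$ \cite[Thm.~4.1]{McG}, and we assume henceforth that $f$ is prime.

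Fix a character $\chi$ modulo $f$ of order $\ell$; note that $\chi(-1)=1$. Write
\[
G=\ker\chi\subset\F_f^\times,\qquad t=|G|=\frac{f-1}{\ell},\qquad B=\frac{\sqrt f}{\ell}.
\]
A prime $p\ne f$ splits in $K$ if $\chi(p)=1$ and is inert otherwise. Let $q_1<q_2$ be the two least inert primes. We have $q_2<f$, since otherwise $G$ would contain at least half of $1,\dots,f-1$. If $n$ belongs to $\cN=N(\O_K)$, then every inert prime divides $n$ to an exponent which is a multiple of~$\ell$.

Apart from this, we use $K$ only through the following result of Heilbronn \cite{H51}, in the form given in \cite[\S2.3]{McG}.

\begin{HC}
If $f=a+b$ with $a,b$ positive integers and $\chi(a)=1$, then $a\in\cN$ or $b\in\cN$.
\end{HC}

The papers \cite{McG,LM,BBKMST,Bag} contradict the criterion by taking $a$ and $b$ to be multiples of $q_1$ and $q_2$, in some order. They therefore need strong upper bounds for these two primes, and this calls for Burgess' method or GRH. We use all pairs of inert primes at once. Each pair $(p,q)$ gives a Farey interval of length $f/(pq)$ on which $\chi$ almost omits one of its values. For pairs of comparable size these intervals are disjoint, and a second moment limits their number. In Section~\ref{sec:sparse} we deduce that the inert primes in $(q_1,P]$ have reciprocal sum at most about $3P/B$.

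So if $B$ is large, almost all primes up to nearly $B$ must split, and this makes $G$ too large. For $\ell<100$ we see this by Vinogradov's trick (Section~\ref{sec:small}). For $\ell>100$ we count products of split primes by induction (Section~\ref{sec:split}). The same count gives $q_2\ll\log^2\ell$, after which estimates for exponential sums over $G$ yield Theorems~\ref{T:all} and~\ref{T:most} (Section~\ref{sec:large}).

\section{Character sum estimates}

Put $\e(y)=e^{2\pi iy}$ and
\[
S(c)=\sum_{g\in G}\e(cg/f),\qquad \beta=\frac1t\max_{f\nmid c}|S(c)|.
\]
Expressing $S(c)$ through Gauss sums gives $\beta\le\sqrt f/t$.

\begin{lemma}\label{L:beta}
We have $(q_1q_2)^{-2}<2\beta+2/f$.
\end{lemma}

\begin{proof}
Let $m=(q_1q_2)^2$, and choose $a_0$ with $a_0\equiv q_1\pmod{q_1^2}$ and $f-a_0\equiv q_2\pmod{q_2^2}$. If $a=a_0+mk$ lies in $(0,f)$, then neither $a$ nor $f-a$ is a norm, so $a\notin G$. These $k$ are the integers in an open interval of length $f/m$.

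Let $H=\lfloor f/(2m)\rfloor$. If $H\ge1$, there is therefore a $k_0$ such that
\[
a_0+m(k_0+u-v)\equiv g\pmod f
\]
has no solution with $1\le u,v\le H$ and $g\in G$. Count the solutions with additive characters. The trivial character contributes $tH^2/f$, and by Parseval's identity the others contribute at most $\beta tH$ in absolute value. Hence $H\le\beta f$, which also holds if $H=0$. The lemma follows since $f/(2m)<H+1$.
\end{proof}

For $y>0$ and an $\ell$-th root of unity $\omega$, define
\[
W(y)=2\sum_{1\le n\le y}\Bigl(1-\frac ny\Bigr),\qquad
T_\omega(y)=2\sum_{\substack{1\le n\le y\\ \chi(n)=\omega}}\Bigl(1-\frac ny\Bigr).
\]
Then $W(y)=y-1+\{y\}(1-\{y\})/y$. As $\theta(1-\theta)/(1+\theta)\le3-2\sqrt2$ for $0\le\theta\le1$, we obtain
\begin{equation}\label{eq:W}
y-1\le W(y)\le y\quad(y>0),\qquad W(y)\le y-0.828\quad(y\ge1).
\end{equation}
We need the following form of the smoothed P\'olya--Vinogradov inequality; compare \cite{LPS}.

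\begin{lemma}\label{L:PV}
For all $x>0$,
\[
\Bigl|T_\omega(x)-\frac{W(x)-W(x/f)}{\ell}\Bigr|\le\Bigl(1-\frac1\ell\Bigr)\sqrt f.
\]
\end{lemma}

\begin{proof}
The function $F(\alpha)=\sum_{|n|\le x}(1-|n|/x)\e(n\alpha)$ is non-negative, by Poisson summation. Expanding a non-principal character $\psi$ modulo $f$ in additive characters, we find
\begin{align*}
\Bigl|\sum_{|n|\le x}\psi(n)\Bigl(1-\frac{|n|}x\Bigr)\Bigr|
&\le\frac1{\sqrt f}\sum_{c=1}^{f-1}F(c/f)\\
&=\frac{f+fW(x/f)-1-W(x)}{\sqrt f}\le\sqrt f,
\end{align*}
by \eqref{eq:W}. Apply this to $\psi=\chi^j$ for $1\le j<\ell$, and use orthogonality and $\chi(-1)=1$.
\end{proof}

\section{The sparsity of inert primes}\label{sec:sparse}

Throughout this section we assume that $B\ge67000$. For an ordered pair $(p,q)$ of distinct inert primes, let $u,v$ be the integers with $pv-qu=1$, $0<u<p$ and $0<v<q$, and put
\[
\cI(p,q)=\Bigl(\frac{uf}p,\frac{vf}q\Bigr)\subset(0,f).
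\]
This interval has length $f/(pq)$.

\begin{lemma}\label{L:omit}
Among any $h$ consecutive integers $n\in\cI(p,q)$, at most $h(p^{1-\ell}+q^{1-\ell})+2$ satisfy $\chi(pqn)=1$.
\end{lemma}

\begin{proof}
For such an $n$, the integers $a=p(vf-qn)$ and $b=q(pn-uf)$ are positive, their sum is $f$, and $\chi(a)=\chi(-pqn)=1$. By Heilbronn's Criterion, $p^\ell\mid a$ or $q^\ell\mid b$. So $n$ lies in one fixed class modulo $p^{\ell-1}$ or in one fixed class modulo $q^{\ell-1}$.
\end{proof}

\begin{lemma}\label{L:disjoint}
The intervals $\cI(p,q)$ and $\cI(q,p)$ are disjoint. For any $Q$, the intervals attached to the ordered pairs of distinct odd inert primes in $(Q/3,Q]$ are pairwise disjoint.
\end{lemma}

\begin{proof}
If $u/p<z/r<v/q$, then $r=ip+jq$ with the positive integers $i=vr-qz$ and $j=pz-ur$. In particular $f/2\notin\cI(p,q)$. The first claim follows, because $\cI(q,p)$ is the reflection of $\cI(p,q)$ in $f/2$.

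If two different open intervals meet, then one contains an endpoint of the other. In the second situation this would give $r=ip+jq$ with $p,q,r$ odd and in $(Q/3,Q]$. But then $i+j$ is odd, so $i+j\ge3$ and $r>Q$.
\end{proof}

The next proof rests on the second moment of Davenport and Erd\H os \cite{DE}, summed over all powers of $\chi$ as in \cite[\S2]{Bag}.

\begin{lemma}\label{L:moment}
Take $M\ge1$ ordered pairs $(p,q)$ of distinct inert primes, with $pq\le B^2/400$, whose intervals are pairwise disjoint. Let $\sigma$ be the sum of $1/(pq)$ over these pairs.
\begin{enumerate}
\item If all the primes are at least $5$, then $\sigma\le2\sqrt M/B$.
\item If each pair contains a prime exceeding $50$, then $\sigma\le6\sqrt M/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the largest value of $\ell(p^{1-\ell}+q^{1-\ell})$ over the pairs; in both cases $\gamma<0.752$. Put $h_0=f\sigma/(2M)$ and $h=\lceil h_0\rceil$, so that $200\ell^2\le h_0\le h\le f$. For $1\le j<\ell$ let $A_j(z)=\sum_{k=0}^{h-1}\chi^j(z+k)$. Since $\sum_{z\bmod f}\chi^j(z)\overline{\chi}^j(z+k)=-1$ when $f\nmid k$, we have
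\begin{equation}\label{eq:var}
\sum_{z\bmod f}\ \sum_{j=1}^{\ell-1}|A_j(z)|^2=(\ell-1)h(f-h).
\end{equation}

Suppose that $z,\dots,z+h-1$ all lie in one of our intervals $\cI(p,q)$. By orthogonality and Lemma~\ref{L:omit},
\[
\sum_{j=1}^{\ell-1}\chi^j(pq)A_j(z)\le\gamma h+2\ell-h\le-\kappa h,
\qquad\kappa=1-\gamma-\frac1{100\ell}.
\]
Hence $\sum_j|A_j(z)|^2\ge\kappa^2h^2/(\ell-1)$, by Cauchy's inequality. Each interval supplies at least $f/(pq)-h$ such $z$, so there are at least $M(2h_0-h)$ in all. Now \eqref{eq:var} gives
\[
\kappa^2Mh(2h_0-h)\le(\ell-1)^2f.
\]
Moreover $h(2h_0-h)\ge h_0^2-1\ge h_0^2(1-1/(100\ell))^2$. Taking square roots, we arrive at
\[
\Bigl(1-\gamma-\frac1{50\ell}\Bigr)\sigma\le\Bigl(1-\frac1\ell\Bigr)\frac{2\sqrt M}B.
\]

In case (1), $\gamma\le\ell(5^{1-\ell}+7^{1-\ell})<0.6/\ell$, so the factor on the left exceeds $1-1/\ell$. In case (2), $\gamma<0.752$ for $\ell=3$ and $\gamma<0.32$ for $\ell\ge5$, so that factor exceeds $\frac13(1-1/\ell)$.
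\end{proof}

\begin{prop}\label{P:sparse}
We have $q_1q_2\ge B/(3\sqrt2)$, and $q_1q_2\ge B/\sqrt2$ if $q_1\ge5$. If $q_2\le P\le B/20$, then
\begin{equation}\label{eq:sparse}
\sum_{\substack{q_2\le p\le P\\ p\text{ inert}}}\frac1p\le\frac{3P-q_2}B+\frac5{2q_2}.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{L:beta} and the bound $\beta\le\sqrt f/t$ give $(q_1q_2)^2>B/2.01$. Thus $q_1q_2>150$, and $q_2>50$ if $q_1\le3$. The first two claims are trivial if $q_1q_2>B^2/400$. Otherwise they follow from Lemma~\ref{L:moment} applied to the pairs $(q_1,q_2)$ and $(q_2,q_1)$.

Next let $Q\le B/20$. Suppose that $(Q/3,Q]$ contains inert primes other than $q_1$. Let $p_0$ be the least of them and $s$ the sum of their reciprocals. We claim that
\begin{equation}\label{eq:block}
s\le\frac1{p_0}+\frac{2Q}B.
\end{equation}
This is clear if there is only one such prime. If there are more, apply Lemmas~\ref{L:disjoint} and~\ref{L:moment}(1) to all ordered pairs of them. Here $M\le Q^2\sigma$, so $\sqrt\sigma\le2Q/B$. On the other hand $\sigma\ge s^2-s/p_0\ge(s-1/p_0)^2$, which proves \eqref{eq:block}.

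Put $Q_i=3^{-i}P$, define $k$ by $Q_{k+1}<q_2\le Q_k$, and sum \eqref{eq:block} over $Q=Q_0,\dots,Q_k$. The terms $2Q/B$ add up to $(3P-Q_k)/B$. The terms $1/p_0$ add up to at most $1/q_2+\sum_{i=1}^k1/Q_i\le5/(2q_2)$. This gives \eqref{eq:sparse}.
\end{proof}

\begin{cor}\label{C:sparse}
If $q_1\le7$, then $q_2>B/13$. If $q_1\ge11$, then the sum $s$ of the reciprocals of all inert primes up to $B/25$ is at most $0.1331$.
\end{cor}

\begin{proof}
The first claim is immediate from Proposition~\ref{P:sparse}. For the second we may assume $q_2\le B/25$, since otherwise $s\le1/11$. Put $z=(B/\sqrt2)^{1/2}>217.6$. Then $q_1q_2\ge z^2$, which forces $q_1\ge19$.

If $q_1\le47$, then $q_2>B/75$, and \eqref{eq:block} with $Q=B/25$ gives
\[
s\le\frac1{q_1}+\frac{q_1}{z^2}+\frac2{25}\le\frac1{19}+\frac{19}{217.6^2}+\frac2{25}<0.1331.
\]

If $q_1\ge53$, then \eqref{eq:sparse} gives $s\le0.12+D$, where
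\[
D=\frac1{q_1}-\frac{q_2}B+\frac5{2q_2}
\]
is decreasing in both $q_1$ and $q_2$. For $q_1\ge z$ we get $D\le(3.5-2^{-1/2})/z<0.0129$. For $q_1<z$ we get $D\le(1-2^{-1/2})/q_1+5q_1/(2z^2)$. This bound is convex in $q_1$ and is less than $0.0129$ at $q_1=53$ and at $q_1=z$.
\end{proof}

\section{The case when \texorpdfstring{$\ell$}{l} is small}\label{sec:small}

For $\ell<100$ let $F_\ell$ be as in Table~\ref{tab:check}. These numbers are limits up to which the search in \cite{LM} is complete.

\begin{prop}\label{P:small}
If $\ell<100$, then $f<F_\ell$.
\end{prop}

We use the estimates
\[
\pi(y)<\frac{1.26\,y}{\log y}\quad(y>1),\qquad\pi(y)\ge\frac y{\log y-1}\quad(y\ge5393)
\]
from \cite[(3.6)]{RS} and \cite{Dus}. By \cite[Thms.~5 and~20]{RS}, the error term in Mertens' formula for $\sum_{p\le y}1/p$ is at most $1/(2\log^2y)$ in absolute value for $y\ge286$, and is positive for $1<y\le10^8$. Hence, if $1<P<x$ and $\log x\ge17.96$, then
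\begin{equation}\label{eq:mertens}
\sum_{P<p\le x}\frac1p\le\log\frac{\log x}{\log P}+0.00303.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:small}]
Suppose that $f\ge F_\ell$. Then $B\ge67000$, so Section~\ref{sec:sparse} applies. We follow Vinogradov \cite{Vin}: a positive integer $n<f$ with $\chi(n)\ne1$ has an inert prime factor.

\medskip\noindent
{\bf Case I:} $q_1\ge11$. Put $x=20\sqrt f$, $L=\log x\ge17.96$ and $P=B/25$. Since $x<f$, Lemma~\ref{L:PV} gives
\[
\Bigl(1-\frac1\ell\Bigr)\bigl(W(x)-\sqrt f\bigr)\le W(x)-T_1(x)\le\sum_{\substack{p\le x\\ p\text{ inert}}}W(x/p).
\]
By \eqref{eq:W} and Corollary~\ref{C:sparse}, the right-hand side is at most
\[
0.1331x+\sum_{P<p\le x}\Bigl(\frac xp-0.828\Bigr).
\]
We have $P=x/(500\ell)$ and $P\ge2680$, so $0.828\,\pi(P)<0.0001x$. Dividing by $x$, and using \eqref{eq:mertens} and the lower bound for $\pi(x)$, we find
\begin{equation}\label{eq:Phi1}
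1\le\Phi_1:=\log\frac L{L-\log(500\ell)}-\frac{0.828}{L-1}+\frac{0.95}\ell+0.1863.
\end{equation}

\medskip\noindent
{\bf Case II:} $q_1\le7$. Now put $x=40\sqrt f$, $L=\log x\ge18.65$ and $P=B/13$, so that $q_1$ is the only inert prime up to $P$. We count only integers coprime to $q_1$, and so replace $W$ by $W^*(y)=W(y)-W(y/q_1)\ge0$. By \eqref{eq:W},
\[
-1\le W^*(y)-(1-1/q_1)y\le0.172\qquad(y\ge1).
\]
The integers coprime to $q_1$ with $\chi(n)=1$ have total weight $T_1(x)-T_{\overline\chi(q_1)}(x/q_1)$. Two applications of Lemma~\ref{L:PV} therefore give
\[
\Bigl(1-\frac1\ell\Bigr)\bigl(W^*(x)-2\sqrt f\bigr)\le\sum_{P<p\le x}W^*(x/p).
\]
Divide by $(1-1/q_1)x\ge x/2$. Using \eqref{eq:mertens} and $0.344\,\pi(x)/x<0.0233$, we find
\begin{equation}\label{eq:Phi2}
1\le\Phi_2:=\log\frac L{L-\log(520\ell)}+\frac{0.9}\ell+0.127.
\end{equation}

\medskip
Both $\Phi_1$ and $\Phi_2$ decrease as $f$ increases. For $\Phi_1$, note that the first term has derivative less than $-7/L^2$ with respect to $L$, and the second has derivative less than $1/L^2$. It therefore suffices to take $f=F_\ell$. In each row of Table~\ref{tab:check} we use the largest $\ell$ inside the logarithm and the smallest $\ell$ in the term $0.95/\ell$ or $0.9/\ell$. All entries are less than $1$, which contradicts \eqref{eq:Phi1} and \eqref{eq:Phi2}.
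\end{proof}

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
$\ell$&$F_\ell$&$\Phi_1\le$&$\Phi_2\le$\\\hline
3&$10^{13}$&0.977&0.929\\
5--11&$10^{13}$&0.981&0.931\\
13--31&$10^{13}$&0.981&0.929\\
37--47&$10^{13}$&0.985&0.932\\
53--61&$2\times10^{13}$&0.987&0.933\\
67--73&$3\times10^{13}$&0.992&0.937\\
79--83&$4\times10^{13}$&0.996&0.941\\
89&$5\times10^{13}$&0.996&0.941\\
97&$6\times10^{13}$&0.999&0.944
\end{tabular}
\medskip
\caption{Conductor bounds, and upper bounds for \eqref{eq:Phi1} and \eqref{eq:Phi2}.}\label{tab:check}
\end{table}

\begin{proof}[Proof of Theorem~\ref{T:list}]
By \cite[Prop.~2.2]{LM}, which is unconditional, a norm-Euclidean cyclic field of odd prime degree $\ell<100$ with $f<F_\ell$ appears in part (1) of the theorem or in Table~\ref{tab:left}. By Proposition~\ref{P:small} there are no others. The fields in part (1) are norm-Euclidean by \cite{Smith,GS} for $\ell=3$, and by \cite[Prop.~2.3]{LM} for $\ell=5,7$.
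\end{proof}

\section{Products of split primes}\label{sec:split}

For $\ell>100$ define
\[
\lambda=\log\frac\ell7>2.669,\qquad\rho=\frac{\log(1+\lambda)}\lambda<\frac12,\qquad Z=(\ell\sqrt f)^\rho.
\]
Writing $b=\log B$, we have $\ell\sqrt f=\ell^2B$ and hence
\begin{equation}\label{eq:Z}
\log Z\le\rho(b+3.9)+2\log(1+\lambda).
\end{equation}
The following lemma adapts the inductive use of Chebyshev's identity in the theory of smooth numbers, due to Hildebrand \cite{Hil}. It needs no assumption on~$B$.

\begin{lemma}\label{L:smooth}
Let $\ell>100$, $1\le P<f$ and $\mu\ge0$. Suppose that
\[
\sum_{\substack{q_2\le p\le P\\ p\text{ inert}}}\frac1p\le\frac1{10}
\qquad\text{and}\qquad
\sum_{\substack{q_2\le p\le P\\ p\text{ inert}}}\frac{\log p}p\le\mu.
\]
Then $\log P\le\log Z+\mu+2$. In particular, $q_2\le e^2Z$.
\end{lemma}

\begin{proof}
The last claim follows from the first on letting $P$ increase to $q_2$, with $\mu=0$. For the first, put $Y=Pe^{-\mu-2}$ and suppose that $Y>Z$. In particular $\log P>2$.

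By \cite[(3.21), (3.24)]{RS},
\[
\log y-1.333-\frac1{2\log y}<\sum_{p\le y}\frac{\log p}p<\log y\qquad(y>1).
\]
Since $(\log q_1)/q_1<0.37$, it follows that
\[
A(y):=\sum_{\substack{y<p\le P\\ p\text{ split}}}\frac{\log p}p\ge\log\frac Yy\qquad(1\le y\le Y).
\]
Put $x=\ell\sqrt f$ and $\eta=\lambda/\log x$, so that $Z^\eta=1+\lambda$. Partial summation gives
\begin{equation}\label{eq:eta}
\sum_{\substack{p\le P\\ p\text{ split}}}\frac{\log p}{p^{1-\eta}}
=A(1)+\eta\int_1^PA(y)y^{\eta-1}\,dy
\ge\frac{Y^\eta-1}\eta>\log x.
\end{equation}

Let $R(z)$ count the positive integers up to $z$ all of whose prime factors split. We claim that
\begin{equation}\label{eq:R}
R(z)\ge\tfrac13z^{1-\eta}\qquad(1\le z\le x).
\end{equation}
If $z\le P$ and $n=\lfloor z\rfloor$, then
\[
R(z)\ge\lceil n/2\rceil-\lfloor n/10\rfloor\ge(n+1)/3>z/3.
\]
Now let $P<z\le x$, and assume \eqref{eq:R} on $[1,z/2]$. Summing the inequality $\log z\ge\sum_{p\mid n}\log p$ over the integers $n$ counted by $R(z)$, we obtain
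\[
R(z)\log z\ge\sum_{\substack{p\le P\\ p\text{ split}}}R(z/p)\log p\ge\tfrac13z^{1-\eta}\log x
\]
from \eqref{eq:eta}. This proves \eqref{eq:R} by induction over dyadic ranges.

Since $x^{-\eta}=7/\ell$, we conclude that
\[
T_1(x)\ge\frac2x\int_1^xR(z)\,dz\ge\frac7{3\ell}\Bigl(x-\frac1x\Bigr)>2\sqrt f.
\]
But Lemma~\ref{L:PV} gives $T_1(x)\le x/\ell+\sqrt f=2\sqrt f$, a contradiction.
\end{proof}

\section{The case when \texorpdfstring{$\ell$}{l} is large}\label{sec:large}

We quote two estimates for $\beta$. Cochrane and Pinner \cite{CP}, making a bound of Heath-Brown and Konyagin explicit, proved that
\begin{equation}\label{eq:CP}
\Bigl|\sum_{n=1}^{f-1}\e(cn^\ell/f)\Bigr|\le1.52\,(\ell f)^{5/8}\qquad(f\nmid c).
\end{equation}
The sum here equals $\ell S(c)$. Bourgain, Glibichuk and Konyagin \cite{BGK} proved that for each $\delta>0$ there is a $\nu>0$ such that
\begin{equation}\label{eq:BGK}
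\beta\ll_\delta f^{-\nu}\qquad\text{whenever }t\ge f^\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:all}]
We first show that $B<10^{10}$. By Proposition~\ref{P:small} we may assume that $\ell>100$. Suppose that $B\ge10^{10}$, so that $b=\log B>23$.

\medskip\noindent
{\bf Case I:} $\lambda\le1000$. Take $P=B/(3b)$. Proposition~\ref{P:sparse} gives $q_2^2\ge B/(3\sqrt2)$, and then
\[
\sum_{\substack{q_2\le p\le P\\ p\text{ inert}}}\frac1p\le\frac1b+\frac{5.2}{\sqrt B}<\frac1{b-4}.
\]
As $\log P<b-4$, Lemma~\ref{L:smooth} applies with $\mu=1$. Together with \eqref{eq:Z} it gives
\[
b-\log(3b)-3-\rho(b+3.9)\le2\log(1+\lambda).
\]
The left-hand side increases with $b$, so the inequality also holds for $b=23$. With $w=\log(1+\lambda)$, this says that
\[
15.76\le\frac{26.9\,w}{e^w-1}+2w.
\]
The right-hand side is convex in $w$. It is less than $15.71$ at $\lambda=2.669$ and less than $14.1$ at $\lambda=1000$, so we have a contradiction.

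\medskip\noindent
{\bf Case II:} $\lambda>1000$. Lemma~\ref{L:beta} and \eqref{eq:CP} give $(q_1q_2)^{-2}<4\ell^{-1/8}B^{-3/4}$. Now $q_2\le e^2Z$ and $\rho<0.007$, so \eqref{eq:Z} yields
\[
\frac\lambda8+\frac{3b}4-\log4<8+4\log Z<8.2+0.03b+8\log(1+\lambda).
\]
Hence $\lambda<64\log(1+\lambda)$, which is false for $\lambda>1000$.

\medskip
This proves that $f<10^{20}\ell^2$. Inserting $B<10^{10}$ into \eqref{eq:Z}, we get $q_2\ll\log^2\ell$ from Lemma~\ref{L:smooth}. Lemma~\ref{L:beta} then shows that, for all large $\ell$,
\begin{equation}\label{eq:bias}
\beta\gg(\log\ell)^{-8}.
\end{equation}
Fix $0<\delta<1$. Since $f>\ell$, comparison with \eqref{eq:BGK} shows that $t<f^\delta$ once $\ell$ is large in terms of $\delta$. Thus $f-1<f^\delta\ell$, and so $f\ll_\delta\ell^{1/(1-\delta)}$. The finitely many smaller degrees are covered by the explicit bound.
\end{proof}

For the last theorem we use an inequality of Konyagin and an average over $f$ based on norms of sums of roots of unity. Both devices can be found in \cite{KS}, and we include the details.

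\begin{proof}[Proof of Theorem~\ref{T:most}]
It suffices to count the fields with $X<\ell\le2X$, for large $X$. By the hypothesis and Theorem~\ref{T:all}, these satisfy
\begin{equation}\label{eq:trange}
\exp\bigl(6\sqrt{\log X\log\log X}\,\bigr)-1\le t\le X^{1/50},\qquad X<f\le3X^{51/50}.
\end{equation}
The pair $(t,f)$ determines the field. Put
\[
k=\left\lfloor\sqrt{\frac{\log X}{54\log\log X}}\right\rfloor.
\]
Since $6/\sqrt{54}>3/4$, we have $(k/t)^k\le X^{-3/4}$.

For $\cA\subset\F_f$, let $E(\cA)$ be the number of solutions of
\[
a_1+\dots+a_k=a_{k+1}+\dots+a_{2k},\qquad a_i\in\cA.
\]
Let $r(y)$ be the number of ways to write $y$ as an ordered sum of $k$ elements of $G$. For $f\nmid c$ we have $tS(c)^k=\sum_{g\in G}S(cg)^k=\sum_yr(y)S(cy)$. By H\"older's inequality,
\begin{align*}
t^{2k}|S(c)|^{2k^2}&\le\Bigl(\sum_yr(y)\Bigr)^{2k-2}\sum_yr(y)^2\sum_y|S(y)|^{2k}\\
&=t^{2k^2-2k}fE(G)^2.
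\end{align*}
That is,
\begin{equation}\label{eq:Kon}
\beta^{2k^2}\le f\bigl(E(G)/t^{2k}\bigr)^2.
\end{equation}

Fix $t$, and for each $f$ choose a generator $g$ of $G$ and put $\cA=\{g^j:0\le j<\phi(t)\}$. We can partition $G$ into $J=\lceil t/\phi(t)\rceil\ll\log X$ dilates of subsets of $\cA$. Minkowski's inequality for the $2k$-th moment of the corresponding exponential sums gives
\[
E(G)\le J^{2k}E(\cA)=X^{o(1)}E(\cA).
\]

Let $\zeta$ be a primitive $t$-th root of unity in $\mathbb C$. To each tuple of exponents $0\le j_1,\dots,j_{2k}<\phi(t)$ attach the number
\[
\alpha=\zeta^{j_1}+\dots+\zeta^{j_k}-\zeta^{j_{k+1}}-\dots-\zeta^{j_{2k}}.
\]
These powers of $\zeta$ are linearly independent over $\Q$, so at most $(kt)^k$ tuples have $\alpha=0$. If $\alpha\ne0$, the tuple contributes to $E(\cA)$ only when $f$ divides the norm of $\alpha$ from $\Q(\zeta)$ to $\Q$. That norm is a non-zero integer of size at most $(2k)^t$, so it has at most $t$ prime factors exceeding $X$. Summed over $f$, the tuples with $\alpha\ne0$ thus contribute at most $t^{2k+1}$. Hence, for all but $tX^{3/4}$ primes $f$,
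\[
E(\cA)\le(kt)^k+t^{2k}X^{-3/4}\le2t^{2k}X^{-3/4}.
\]

For these $f$, \eqref{eq:trange} and \eqref{eq:Kon} give $\beta^{2k^2}\le X^{-1/3}$. Therefore $\beta\le(\log X)^{-9}$, contrary to \eqref{eq:bias}. So each $t$ accounts for at most $tX^{3/4}$ fields, and summing over $t\le X^{1/50}$ gives at most $X^{3/4+1/25}\le X^{4/5}$ fields.
\end{proof}

\end{document}
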